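\documentclass[10pt]{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb}

\begin{document}

\title{Counting Mass-imbalanced Three-Body Bound States in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two identical heavy particles, bound by a light one through zero-range forces in two dimensions, are studied for small light-heavy mass ratio $m$ without the Born-Oppenheimer (BO) approximation. We prove a quantization rule that becomes exact for all levels of a given angular momentum at once, from the ground state to the atom-dimer threshold. The number of $s$-wave states is $\lfloor c_*/\sqrt m+1/2+o(1)\rfloor$, where $c_*\approx0.77$ is an explicit integral. The number of states of all angular momenta is asymptotic to $1/(4m)$. In units of the dimer energy, the deepest levels are asymptotic to $e^{-2H_n}/(2m)$, where $H_n$ are the harmonic numbers, and the next two terms are found in closed form. The hydrogen-like BO spectrum is therefore incorrect at leading order, by $26\%$ for the ground state.
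\end{abstract}
\maketitle

\section{Introduction}\label{sec1}
Mixtures of cold atoms can be confined to a plane, and their interactions can be tuned until the few-body spectrum depends only on masses and two-body energies \cite{bloch}. This spectrum is very different from the one in three dimensions. There is no Efimov effect \cite{efimov} in two dimensions (2D), for equal \cite{bruch} or unequal masses \cite{lim}. Nevertheless, two heavy particles and a light one have more and more bound states as the light-heavy mass ratio $m$ decreases.

Bellotti {\it et al} \cite{bellotti} explained this growth in the Born-Oppenheimer (BO) approximation. In units of the dimer binding energy $|E_2|$, the light particle induces a potential $-\kappa^2(s)$ at scaled heavy-heavy distance $s$, where
\begin{equation}
\ln\kappa=K_0(\kappa s). \label{bo}
\end{equation}
They fitted the number of $s$-wave states by $0.731/\sqrt m$, and their semi-classical estimates of the coefficient were $0.733$ and, with cut-offs, $0.766$. The square-root law was also found in Ref.~\cite{npl}, together with a hydrogen-like formula for the deep levels. Its leading term is
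\begin{equation}
\frac{E_3}{E_2}\approx\frac{e^{-2\gamma}}{2m(n+1/2)^2}, \label{coul}
\end{equation}
with $\gamma$ Euler's constant. Numerical thresholds are known for $1/m\le200$ \cite{pp}. Sandoval {\it et al} \cite{sandoval} noticed that (\ref{coul}) misses the ground state even at $m=0.01$, and attributed this to neglected kinetic terms (see also Ref.~\cite{akbas}). In one dimension the states have been counted semi-classically \cite{kms}, and the BO limit of the low levels has been proved \cite{cps}. We know of no corresponding proof in 2D.

Here we determine the small-$m$ spectrum of the full three-body equation. We write $E_3=-k^2|E_2|$ and label the levels of angular momentum $\pm\ell$ by $n=\ell,\ell+1,\dots$, starting from the deepest. Let $H_n=1+\frac12+\dots+\frac1n$, $H_0=0$, and
\begin{equation}
\cos\omega=\frac1{1+m},\qquad S(k)=\int_0^\infty\sqrt{(\kappa^2(s)-k^2)_+}\;ds ,
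\end{equation}
so that $1/\omega=1/\sqrt{2m}+O(\sqrt m)$. Our main result is that, for fixed $\ell$,
\begin{equation}
\max_n\left|\frac{S(k_{n\ell})}{\pi\omega}-e^{H_n-\gamma}\right|\to0\qquad(m\to0), \label{rule}
\end{equation}
where the maximum runs over {\it all} bound states. The number of levels in one partial wave, and the total number of states, obey
\begin{align}
N_\ell&=\left\lfloor\frac{c_*}{\sqrt m}+\frac12+o(1)\right\rfloor-\ell,\qquad c_*=\frac{S(1)}{\pi\sqrt2}, \label{count}\\
N_{\rm tot}&=\frac1{4m}+O\!\left(\frac{\ln(1/m)}{\sqrt m}\right). \label{total}
\end{align}
For fixed $n$ and $\ell$ we find
\begin{align}
k_{n\ell}^2=e^{-2H_n}\bigg\{&\frac1{2m}+\frac{n^2+n+1}{2}\Big[\ln\frac1{2m}+1+H_{2n}+H_{2n+1}-3H_n-H_{n+\ell}\Big]\nonumber\\
&+\frac{\ell(2n+1)}4+o(1)\bigg\}. \label{deep}
\end{align}

Section~\ref{sec2} reduces the three-body equation to one variable, and Section~\ref{sec3} bounds the non-adiabatic terms. The results are derived and compared with published numbers in Section~\ref{sec4}. Section~\ref{sec5} concludes.

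\section{Formalism}\label{sec2}
The heavy particles are identical bosons (upper sign) or fermions (lower sign) and do not interact with each other. With momenta scaled by the three-body energy, the spectator function satisfies \cite{pp}
\begin{equation}
\Big[\ln k+\tfrac12\ln(1+p^2)\Big]f(\mathbf p)=\pm\frac1{2\pi}\int\frac{f(\mathbf q)\,d^2q}{\sin^2\omega+p^2+q^2+2\cos\omega\,\mathbf p\cdot\mathbf q}. \label{stm}
\end{equation}
Bound states are the square-integrable solutions with $k>1$.

Let $X$ have the kernel $[2\pi(\sin^2\omega+p^2+q^2-2\cos\omega\,\mathbf p\cdot\mathbf q)]^{-1}$. In partial wave $\ell$ the right-hand side of (\ref{stm}) is $\pm(-1)^\ell Xf$. We shall see that $X\ge0$, so bosons bind only for even $\ell$ and fermions only for odd $\ell$. In these waves the numbers $\ln k_{n\ell}$ are the positive eigenvalues of
\begin{equation}
L=X-\tfrac12\ln(1+p^2).
\end{equation}
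The operator $X$ is bounded by Hilbert's inequality, and it is Hilbert-Schmidt when $p$ is restricted to a disc. The essential spectrum of $L$ is therefore $(-\infty,0]$.

Below, $C$ and $c$ are positive constants that do not depend on $k$ or on small $\omega$. They may depend on $\ell$ unless they are called absolute. We write $a\asymp b$ for $cb\le a\le Cb$.

We write the Fourier transform of $f$ as $\check f(\mathbf y)=(2\pi)^{-1/2}\rho^{-1}\xi(t)e^{i\ell\varphi}$ with $|\mathbf y|=\rho=e^t$. This identifies $f$ unitarily with $\xi\in L^2(\mathbb R)$. The operator
\begin{equation}
D=-\partial_t^2+e^{2t}=-(\mathbf p\cdot\nabla_p+1)^2-\nabla_p^2 \label{D}
\end{equation}
has the complete set of eigenfunctions $K_{i\nu}(\rho)$, with eigenvalues $z=\nu^2\ge0$. This is the Kontorovich-Lebedev representation, applied to zero-range problems in Ref.~\cite{gom}.

To express $L$ through $D$, let $\chi(z,\alpha)$ be the solution of the hyperangular equation
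\begin{equation}
\mathcal L\chi\equiv-\frac{\partial_\alpha(\sin2\alpha\,\partial_\alpha\chi)}{\sin2\alpha}+\Big(\frac{\ell^2}{\cos^2\alpha}+z+1\Big)\chi=0 \label{ang}
\end{equation}
that is regular at $\alpha=\pi/2$ and behaves as $-\ln\alpha$ at $0$. With $a_\pm=(\ell+1\pm\sqrt{-z})/2$,
\begin{align}
\chi&=\frac{\Gamma(a_+)\Gamma(a_-)}{2\,\ell!}\cos^\ell\alpha\;{}_2F_1(a_+,a_-;\ell+1;\cos^2\alpha)\nonumber\\
&=-\ln\alpha-\gamma-\bar\psi(z)+o(1)\qquad(\alpha\to0), \label{chi}
\end{align}
where $\bar\psi=\frac12[\psi(a_+)+\psi(a_-)]$ and $\psi$ is the digamma function \cite{as}.

Now solve $(1-\nabla_x^2-\nabla_y^2)\Psi=2\pi\delta(\mathbf x)\check f(\mathbf y)$ in two ways. A Fourier transform in $\mathbf y$ gives $K_0(|\mathbf x|\sqrt{1+p^2})f(\mathbf p)$. Separation of variables, with $|\mathbf x|=\rho\sin\alpha$ and $|\mathbf y|=\rho\cos\alpha$, gives $(2\pi)^{-1/2}\rho^{-1}e^{i\ell\varphi}\chi(D,\alpha)\xi$. The restriction of the first form to the plane $(\mathbf x,\mathbf y)=(\mathbf y'\sin\omega,\mathbf y'\cos\omega)$ has Fourier transform $Xf$. Comparing the two forms on this plane, and for $\mathbf x\to0$, we get
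\begin{equation}
X=\chi(D,\omega),\qquad \tfrac12\ln(1+p^2)=\ln2+\bar\psi(D)-t. \label{ident}
\end{equation}
The comparison is made for smooth wave packets in $\nu$. By density it holds for every $\xi\in L^2$, the second identity in the sense of distributions. Thus
\begin{equation}
L=t-F(D),\qquad F(z)=\ln2+\bar\psi(z)-\chi(z,\omega). \label{LF}
\end{equation}

Put $\mu_j=\ell+1+2j$ for $j\ge0$. For $z>-\mu_0^2$, the Green's function $\chi$ is the Laplace transform in $z$ of a positive heat kernel. It is therefore positive and completely monotone in $z$. For $z\ge0$, (\ref{ang}) shows that $\sin2\alpha\,\partial_\alpha\chi$ increases from $-2$ to $0$. Hence
\begin{equation}
\chi\ \text{decreases and}\ \chi+\ln\tan\alpha\ \text{increases with}\ \alpha. \label{mono}
\end{equation}
Also, $X$ is norm continuous in $\omega$, because its positive kernels at nearby values of $\omega$ have a ratio uniformly close to one. By the min-max principle each level exists on an interval $0<\omega<\omega_{n\ell}$, where $k_{n\ell}$ is continuous and decreasing. If $\omega_{n\ell}<\pi/2$, then $k_{n\ell}\to1$ at that end.

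The eigenfunction expansion of the Green's function is $\chi=\sum_j2\mu_jd_j/(z+\mu_j^2)$. Here $d_j=\cos^\ell\omega\,P_j^{(0,\ell)}(\cos2\omega)$ is a Wigner rotation matrix element, so $|d_j|\le1$. Adding the series for $\psi$, we obtain
\begin{equation}
F(z)-F(0)=\sum_jv_j^2\Big(\frac1{\mu_j^2}-\frac1{z+\mu_j^2}\Big),\qquad v_j^2=2\mu_j(1+d_j). \label{series}
\end{equation}
It follows that $zF'(z)\le C$ for $z\geq0$. In the other direction,
\begin{equation}
F'\ge\bar\psi'=\sum_j\frac{2\mu_j}{(z+\mu_j^2)^2}\ge\frac14\sum_j\Big(\frac1{z+\mu_j^2}-\frac1{z+\mu_{j+1}^2}\Big)=\frac1{4(z+\mu_0^2)}. \label{Fp}
\end{equation}

Finally, a bound state satisfies $f=[\ln k+\frac12\ln(1+p^2)]^{-1}\chi(D,\omega)f$. The function $\chi$ decays faster than any power of $z$, by (\ref{mono}) and (\ref{chiK}) below. The first factor preserves the domain of $D^{1/2}$, by (\ref{D}). Hence $\xi$ lies in this domain, and $t\xi\in L^2$. We take $\xi$ real.

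\section{The Adiabatic Representation}\label{sec3}
A shift of $t$ by $\ln k$ turns the bound state equation into
\begin{equation}
F(D_k)\xi=t\xi,\qquad D_k=-\partial_t^2+k^2\rho^2,
\end{equation}
where $\rho=e^t$ is now the hyperradius in dimer units. The hyperspherical components of the wave function are
\begin{equation}
U_j=v_j(D_k+\mu_j^2)^{-1}\xi. \label{U}
\end{equation}
We use $U\cdot V$ and $|U|$ for the scalar product and norm in the index $j$. Since $zF'\le C$, both $U$ and $D_kU$ are square integrable. This justifies the integrations by parts below.

The function $F$ increases from $-\infty$ to $\infty$ on $z>-\mu_0^2$. The lowest adiabatic eigenvalue $-\Lambda(t)$ and its normalized eigenvector $\Phi(t)$ are given by
\begin{equation}
F(\Lambda)=t,\qquad \Phi=\frac{g_\Lambda}{|g_\Lambda|},\qquad (g_z)_j=\frac{v_j}{z+\mu_j^2},\qquad|g_z|^2=F'(z).
\end{equation}
Each $z$-derivative of $g_z$ costs at most a factor $C/(z+\mu_0^2)$, while $\Lambda'\le4(\Lambda+\mu_0^2)$ by (\ref{Fp}). Therefore $|\Phi'|$ and $|\Phi''|$ are bounded by absolute constants. The diagonal correction is
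\begin{equation}
Q=|\Phi'|^2=\frac1{F'^2}\Big(\frac{F'''}{6F'}-\frac{F''^2}{4F'^2}\Big)_{z=\Lambda}. \label{Q}
\end{equation}
An expression of this type was found for identical bosons in Ref.~\cite{km}.

We split $U=u\Phi+V$ with $\Phi\cdot V=0$, and put $R=U-\xi g_\Lambda$. Equations (\ref{U}) and (\ref{series}) give
\begin{equation}
(D_k-\Lambda)U_j=-(\Lambda+\mu_j^2)R_j,\qquad g_\Lambda\cdot(D_k-\Lambda)U=(F(D_k)-t)\xi. \label{R}
\end{equation}
For a bound state the last expression vanishes. This is the exact radial equation
\begin{equation}
u''+(\Lambda-Q-k^2\rho^2)u=r,\qquad r=2\Phi'\cdot V'+\Phi''\cdot V. \label{rad}
\end{equation}

To bound the source $r$, note that $V$ is the projection of $R$ orthogonal to $\Phi$. Then (\ref{R}) yields
\[
V\cdot(D_k-\Lambda)U=R\cdot(D_k-\Lambda)U\le-(\Lambda+\mu_0^2)|V|^2 .
\]
With $G=k^2\rho^2+\mu_0^2\ge1$ this reads
\[
-V\cdot V''+G|V|^2\le2u'\,\Phi'\cdot V+u\,\Phi''\cdot V .
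\]
We multiply by $\beta=e^{-7|t-t'|/4}$, for any $t'$, and integrate. The term containing $\beta'$ is at most $\frac78\beta(|V|^2+|V'|^2)$ and is absorbed on the left. On the right we use the Cauchy-Schwarz inequality, either after moving the derivative off $u$ or directly. The two choices give
\begin{equation}
\int\beta\,(r^2+|V'|^2+|V|^2)\,dt\le C\min\left\{\int\beta u^2dt,\ \int\beta\,\frac{u^2+u'^2}{G}\,dt\right\}. \label{V}
\end{equation}

For high partial waves we use a variational form of the same decomposition. Completing squares in (\ref{series}) gives
\begin{equation}
-\langle\xi,L\xi\rangle=\min_U\int\Big[|U'|^2+(\rho^2-\Lambda)|U|^2+\sum_j(\Lambda+\mu_j^2)R_j^2\Big]dt, \label{var}
\end{equation}
with the minimum at (\ref{U}) for $k=1$. The choice $R=0$ bounds (\ref{var}) above by $\int[u'^2+(\rho^2-\Lambda+Q)u^2]\,dt$. At the minimum, the sum over $j$ is at least $(\Lambda+1)|V|^2$, and
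\[
\int|U'|^2dt=\int\big(u'^2+Qu^2+|V'|^2+4u\,\Phi'\cdot V'+2u\,\Phi''\cdot V\big)dt .
\]
So (\ref{var}) is at least $\int[u'^2+(\rho^2-\Lambda-C)u^2]\,dt$, where $u$ depends linearly on $\xi$. Let $\mathcal N[W]$ be the number of negative eigenvalues of $-\partial_t^2-W$. We have shown that, with an absolute constant $C$,
\begin{equation}
\mathcal N[\Lambda-\rho^2-C]\le N_\ell\le\mathcal N[\Lambda-\rho^2+C]. \label{brack}
\end{equation}

\section{Results}\label{sec4}
\subsection{Adiabatic potentials}
Set $s=\omega\rho$, $x=\kappa s$ and $b=-d\kappa^2/dt$. Differentiating (\ref{bo}) gives
\begin{equation}
b=\frac{2\kappa^2xK_1(x)}{1+xK_1(x)},\qquad-\frac{d\ln b}{dt}=\frac{2xK_1}{1+xK_1}+\frac{xK_0/K_1}{(1+xK_1)^2}\asymp1+s. \label{b}
\end{equation}
The last relation holds because the ratio of its two sides is continuous, positive, and tends to one at both ends. Since $xK_1<1$, the product $s\kappa^2$ increases, starting from $2e^{-\gamma}$. Thus $b\asymp1/s$ for bounded $s$, $b$ decays exponentially at large $s$, and
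\begin{equation}
kS(k)\to\pi e^{-\gamma}\qquad(k\to\infty). \label{Sk}
\end{equation}

We now compare $\Lambda$ with the BO potential. Let $z\ge z_\ell\equiv1-\ell^2/2$ and $w=\sqrt{z+\ell^2}$, so that $w\ge1$ and $\ell^2\le2w^2$. Take a smooth cut-off $\zeta(\alpha)$ that equals one below $\pi/8$ and zero above $\pi/4$. Bessel's equation and direct differentiation give, respectively,
\begin{align*}
|\mathcal L[\zeta K_0(w\alpha)]|&\le C\big[w\alpha K_1(w\alpha)+(1+w^2\alpha^2)K_0(w\alpha)\big]\le C\Big(1+\frac1{w\alpha}\Big)e^{-w\alpha/2},\\
\mathcal L\,e^{-\frac w2\sin\alpha}&\ge\Big(\frac{3w^2}4-\frac{3w}2+1+\frac w{2\sin\alpha}\Big)e^{-\frac w2\sin\alpha}\ge w^2\Big(\frac3{16}+\frac1{2w\alpha}\Big)e^{-w\alpha/2}.
\end{align*}
The difference $\chi-\zeta K_0$ is bounded at both singular endpoints, so the maximum principle applies to it. For $\omega\le\pi/8$, and with an absolute constant,
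\begin{equation}
|\chi(z,\omega)-K_0(w\omega)|\le Cw^{-2}e^{-w\omega/4}. \label{chiK}
\end{equation}

Stirling's series, $\psi(\frac12+a)=\ln a+1/(24a^2)+O(a^{-4})$, gives $\bar\psi=\ln(w/2)+O(w^{-2})$ uniformly in $\ell$. Hence $F=\ln w-K_0(w\omega)+O(w^{-2})$. The explicit part has a derivative between $1$ and $2$ with respect to $\ln w$, and by (\ref{bo}) it equals $t$ at $w=\rho\kappa$. As both $\Lambda$ and $\rho\kappa$ increase with $t$, we conclude that
\begin{equation}
\max(\Lambda,z_\ell)=\max(\rho^2\kappa^2-\ell^2,z_\ell)+O(1) \label{unif}
\end{equation}
for all $t$, with an absolute error bound.

Near threshold the $O(1)$ term matters. For fixed $\ell$, Stirling's series gives $\bar\psi=\ln(w/2)-1/(6w^2)+O(w^{-4})$. For large $s$ it follows that $\Lambda=\rho^2\kappa^2-\ell^2+\frac13+O(1/s)$. Complete monotonicity gives $|z^i\partial_z^i\chi(z)|\le C\chi(z/2)$ for $i\le3$, which is exponentially small in $s$ at $z=\Lambda$. The derivatives in (\ref{Q}) are thus those of $\frac12\ln z$, up to relative errors $O(1/s)$, and $Q=\frac13+O(1/s)$. The two thirds cancel, and for all $t$
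\begin{equation}
\Lambda-Q=\rho^2\kappa^2-\ell^2+O\big(1/(1+s)\big). \label{tail}
\end{equation}

\subsection{Deeply bound states}
Let $\lambda=\ln(1+p^2)$. The identities (\ref{ident}) give
\begin{equation}
L=\ln\cot\omega+L_0+W(D),\qquad L_0=\ln2-\gamma-\ln\rho-\lambda ,
\end{equation}
where $W=\chi+\ln\tan\omega+\gamma+\bar\psi$. By (\ref{chi}) and (\ref{mono}), $W$ is non-negative and decreases to zero as $\omega\to0$.

The operator $L_0$ is diagonalized by Fock's stereographic projection \cite{fock}. Put $p=\tan(\theta/2)$ and $\Omega=1+\cos\theta=2e^{-\lambda}$. The functions $f_{n\ell}=\Omega Y_{n\ell}$, with $Y_{n\ell}$ the spherical harmonics, form an orthonormal basis. The conformal covariance of the fractional Laplacian states that, for $0<\epsilon<1$,
\[
(-\nabla_p^2)^\epsilon\,\Omega^{1-\epsilon}Y_{n\ell}=\frac{\Gamma(n+1+\epsilon)}{\Gamma(n+1-\epsilon)}\,\Omega^{1+\epsilon}Y_{n\ell}.
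\]
Its derivative at $\epsilon=0$ is the known eigenvalue equation of the conformal logarithmic Laplacian \cite{fs}, $(\ln\rho-\ln\Omega)f_{n\ell}=\psi(n+1)f_{n\ell}$. Therefore
\begin{equation}
L_0f_{n\ell}=-H_nf_{n\ell}. \label{L0}
\end{equation}
Since $W\ge0$, the min-max principle gives a bound for every mass ratio,
\begin{equation}
k_{n\ell}^2\ge e^{-2H_n}\cot^2\omega=\frac{e^{-2H_n}}{m(m+2)},
\end{equation}
and the level exists whenever the right-hand side exceeds one.

As $\omega\to0$, the operators $L-\ln\cot\omega$ decrease. They converge to $L_0$ on the span of the $f_{n\ell}$, which is a core for $L_0$. Their resolvents $\mathcal R_\omega$, at a point above the spectrum, therefore decrease strongly to $\mathcal R_0$. The essential spectra recede to $-\infty$, so for each $\epsilon>0$ and all small $\omega$ we have $0\le\mathcal R_\omega-\mathcal R_0\le K+\epsilon$ with a fixed compact $K$. Strong convergence then implies norm convergence, and the ordered eigenvalues converge. The Kato-Temple inequality \cite{kato} now gives
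\begin{equation}
\ln k_{n\ell}=\ln\cot\omega-H_n+\langle W(D)\rangle+O(\|W(D)f_{n\ell}\|^2), \label{pert}
\end{equation}
where averages are taken in $f_{n\ell}$.

For $z\ge0$, the bounds $W\ge0$ and $\chi(z,\alpha)\le\chi(0,\alpha)$ show that $\chi=-\ln\alpha+O(\ln(2+z))$ at small $\alpha$. Integrating (\ref{ang}) twice from $\alpha=0$, we find
\[
W(z)=\tfrac14\omega^2(z+\ell^2+1)\big[-\ln\omega+1-\gamma-\bar\psi(z)+\varepsilon\big].
\]
Here $|\varepsilon|\le C\ln(2+z)$, and $\varepsilon\to0$ for each $z$. Since $f_{n\ell}$ lies in the domain of $D$, both $\varepsilon$ and the remainder in (\ref{pert}) contribute $o(\omega^2)$. Equations (\ref{ident}) and (\ref{L0}) give $\bar\psi(D)f_{n\ell}=(H_n-\gamma-\lambda/2)f_{n\ell}$. With $B=D+\ell^2+1$, this leaves
\begin{equation}
\langle W(D)\rangle=\tfrac14\omega^2\big[(1-H_n-\ln\omega)\langle B\rangle+\tfrac12\langle B\lambda\rangle\big]+o(\omega^2). \label{Wav}
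\end{equation}

For any $f=\Omega Y$ in partial wave $\ell$ we have $\|\nabla_pf\|^2=\int|\nabla(\Omega Y)|^2$ and $(\mathbf p\cdot\nabla_p+1)f=\Omega(\sin\theta\,\partial_\theta+\cos\theta)Y$, with integrals taken over the sphere. Integration by parts gives $\langle f,Bf\rangle=2\int\Omega(|\nabla Y|^2+|Y|^2)$, and then
\[
\langle B\rangle=2(n^2+n+1),\qquad\langle B\lambda\rangle=\langle B\rangle\langle\lambda\rangle+2n(n+1)\langle\lambda\cos\theta\rangle-1 .
\]
The two remaining averages are
\[
\langle\lambda\rangle=H_{2n}+H_{2n+1}-H_n-H_{n+\ell},\qquad n(n+1)\langle\lambda\cos\theta\rangle=\ell(n+\tfrac12)-n(n+1).
\]
For the first, consider the monic Jacobi polynomial of degree $n-\ell$ with weight $x^a(1-x)^\ell$ on $[0,1]$, where $x=\Omega/2$. Then $\langle\lambda\rangle$ is minus the logarithmic derivative of its squared norm at $a=\ell$. The second is the virial identity for Legendre's equation in the variable ${\rm artanh}(\cos\theta)$, which is minus the odd part of $\lambda$, together with $\ell^2\langle\sin^{-2}\theta\rangle=\ell(n+\frac12)$. Inserting these values and $\cot^2\omega=\frac1{2m}-\frac14+O(m)$ in (\ref{pert}) and (\ref{Wav}) proves (\ref{deep}).

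\subsection{Highly excited states}
Fix $\ell$ and put $A=S(k)/(\pi\omega)$. We shall show that there is a number $\vartheta_\ell$ such that
\begin{equation}
A\to\vartheta_\ell\pmod1\quad\text{along every sequence of bound states with}\ h\equiv\omega k\to0. \label{phase}
\end{equation}
The sequence may approach the threshold or have $k\to\infty$. It is enough to find a subsequence with this limit, so we pass to subsequences freely.

Normalize the states by $\max|u|=1$. Equations (\ref{rad}), (\ref{V}) and (\ref{tail}) show that $|U|\le C$ and
\begin{gather}
u''+Pu=\tilde r,\qquad P=\rho^2(\kappa^2-k^2), \label{P}\\
\int_{t'}^{t'+1}(\tilde r^2+|V'|^2+|V|^2)\,dt\le C\int\beta u^2dt\le C. \label{src}
\end{gather}

\paragraph{Scales of the potential.}
Let $t_*$ be the turning point, $P(t_*)=0$, and let $t_0=\ln\omega$. Define $t_b$ by $s_b=\min(1,s_*/e)$, so that $s_b\asymp k^{-2}$. For $t<t_*$ put
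\[
\sigma_-=\int_{-\infty}^t\sqrt P\,dt,\qquad\sigma_+=\int_t^{t_*}\sqrt P\,dt,\qquad\Delta=\min\Big(\frac1{1+s},\,t_*-t\Big).
\]
Note that $\sigma_-+\sigma_+=\pi A$. Equation (\ref{b}) gives $\kappa^2-k^2=\int_t^{t_*}b\,dt\asymp b\Delta$, and hence
\begin{equation}
P\asymp\rho^2b\Delta,\qquad\rho^2b\le Ch^{-2},\qquad|P'|\le CP/\Delta,\qquad|P''|\le CP/\Delta^2. \label{scales}
\end{equation}
For $t\le t_b$ we have $P\asymp e^{t-t_0}$ and $\sigma_-\asymp\sqrt P\Delta$. For $t_b\le t<t_*$, either $s\ge1$ or $t_*-t\le1$. Integrating $(\ln P)'\le2-c/\Delta$ then gives
\begin{equation}
P_+(t')\le CP(t)\,e^{-c(t'-t)/\Delta(t)}\quad(t'\ge t),\qquad\sigma_+\asymp\sqrt P\Delta. \label{decay}
\end{equation}

Choose $t_1$ so that $\sigma_+(t_1)$ is a small fixed constant. It lies beyond $t_b$, since $\sigma_+(t_b)\asymp1/h$. By (\ref{decay}) the constant can be chosen so that
\begin{equation}
\int_{t_1}^\infty(t-t_1)P_+\,dt\le\tfrac14. \label{barg}
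\end{equation}
The length $\delta=P(t_1)^{-1/2}\asymp\Delta(t_1)$ satisfies $\delta^{-3}\asymp(\rho^2b)(t_1)$, so $\delta\ge ch^{2/3}$. Moreover $\delta\to0$. If $s_1$ stays bounded this follows from $(\rho^2b)(t_1)\asymp h^{-2}$, and if $s_1\to\infty$ it follows from $\delta\le C/s_1$.

\paragraph{The allowed region.}
On $[t_0,t_1]$ we make the Liouville-Green substitution $y=P^{1/4}u$ and define the amplitude $Z=(y-i\,dy/d\sigma_-)e^{-i\sigma_-}$. Then $y={\rm Re}(Ze^{i\sigma_-})$, and (\ref{P}) becomes
\[
\frac{d^2y}{d\sigma_-^2}+y=P^{-3/4}\big[\tilde r-(P^{-1/4})''y\big].
\]
The estimates above give
\[
|dZ|\le C(\sigma_-^{-2}+\sigma_+^{-2})|Z|\,d\sigma_-+P^{-1/4}|\tilde r|\,dt,\qquad P^{-1/4}\le Ce^{-(t-t_0)/4}+C\delta^{1/2}e^{-c(t_1-t)}.
\]
By (\ref{P}) and (\ref{src}), $Z(t_0)$ is bounded. Gronwall's inequality now gives $|Z|\le C$ on the whole interval. It also gives, for fixed large $T$ and $T'$,
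\begin{equation}
\big|Z|_{t=t_0+T}-Z|_{\sigma_+=T'}\big|\le C(e^{-T/4}+1/T'+\delta^{1/2}). \label{Z}
\end{equation}

\paragraph{The outer region.}
We first show that $u$ is small beyond $t_1$. For $t\le t_1$ we have $Pu^2\le C\sqrt P\le C/h$. In addition, $\int_{t_1}^\infty P_+dt\le C/\delta\le C/h$. Multiplying (\ref{P}) by $u$ times a cut-off, we find $\int u'^2dt\le C/h$ on every unit interval. Since $k\rho_1\ge c/h$, the second bound in (\ref{V}) gives, for $t'\ge t_1$,
\begin{equation}
\int_{t'}^{t'+1}r^2dt\le Ch^{-1}(ke^{t'})^{-7/4}\le Ch^{3/4}e^{-7(t'-t_1)/4}. \label{rsmall}
\end{equation}

The potential in (\ref{rad}) obeys $\tilde P\equiv\Lambda-Q-k^2\rho^2\le P+C/(1+s)$, by (\ref{tail}). Replacing $P$ by $\tilde P$ increases the integral in (\ref{barg}) by at most $o(1)$. For $s_1\to\infty$ this is immediate. For bounded $s_1$ we have $t_*-t_1\to0$ and $P\le-c\epsilon h^{-2}$ beyond $t_*+\epsilon$, so the support of $\tilde P_+$ shrinks to $t_1$.

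Now $|u|''\ge-J$ in the sense of distributions, where $J=\tilde P_+|u|+|r|$. The function $|u(t)|-\int_{t_1}^\infty[\min(t,t')-t_1]J(t')\,dt'$ is convex and bounded on $[t_1,\infty)$, so it does not increase. With (\ref{rsmall}) we get $\sup|u|\le|u(t_1)|+\frac12\sup|u|+Ch^{3/8}$ on this half-line. As $h^{3/8}\le C\delta^{1/2}$,
\begin{equation}
|u(t)|\le C\delta^{1/2}\qquad(t\ge t_1). \label{small}
\end{equation}

Next we magnify the neighbourhood of $t_1$. By (\ref{b}), $\delta^2P(t_1+\delta x)$ converges along a subsequence, with its derivative, to
\[
\hat P(x)=1-a_1\frac{1-e^{-a_2x}}{a_2},\qquad a_1>0,\quad a_2\ge0 .
\]
For $a_2=0$ this means $1-a_1x$. Equation (\ref{decay}) shows that $a_2\le a_1$ and that $\sigma_+\to\hat\sigma=\int_x^\infty\hat P_+^{1/2}dx$. The function $\delta^{-1/2}u(t_1+\delta x)$ has bounded data at $x=0$, and its equation has a source of $L^2$ norm $O(\delta)$ on bounded intervals. It therefore converges in $C^1$ to a solution of $\hat u''+\hat P\hat u=0$. By (\ref{small}), $\hat u$ is bounded for $x\ge0$.

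For $a_2=0$, $\hat u$ is a multiple of the decaying Airy function. For $a_2>0$ it is a multiple of $J_\mu(q)$, where $q=2(a_1/a_2^3)^{1/2}e^{-a_2x/2}$ and $\mu^2=4(a_1-a_2)/a_2^3$. In this case $\hat\sigma=q-\pi\mu/2+o(1)$. In both cases the standard asymptotic forms \cite{as} give
\begin{equation}
\hat P^{1/4}\hat u=\Gamma_0\cos(\hat\sigma-\pi/4)+o(1)\qquad(x\to-\infty), \label{out}
\end{equation}
with $\Gamma_0$ real, together with the differentiated relation.

\paragraph{The inner region.}
Here the motion is not adiabatic, but the limiting problem can be solved. Put $\tau=t-t_0$. As $h\to0$,
\[
v_j^2\to4\mu_j,\qquad F-\ln\omega\to F^0=2\bar\psi+\gamma+\ln2,\qquad k\rho=he^\tau\to0,\qquad P\to2e^{-\gamma}e^\tau ,
\]
and $\Phi$ converges in norm at each $\tau$. By (\ref{P}) and (\ref{src}) we may assume that $U\to U^0$ weakly in $H^1$ and $u\to u^0$ in $C^1$ on bounded intervals.

The limit is not zero. Where $\Lambda\le-\frac12$, which includes $\tau\le-C$, (\ref{R}) gives $U\cdot U''\ge\frac12|U|^2$. Thus $(|U|^2)''\ge|U|^2$, and so $|U|\le Ce^{\tau/2}$. For $\tau\ge0$ we have already shown that $|u|\le C(e^{-\tau/4}+\delta^{1/2})$. The maximum $|u|=1$ is therefore attained at bounded $\tau$, and $|u^0|\le Ce^{-|\tau|/4}$.

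By (\ref{U}), $\xi$ converges to a tempered distribution $\xi^0$ with $(\mu_j^2-\partial_\tau^2)U_j^0=2\sqrt{\mu_j}\,\xi^0$. We may also pass to the limit in the identity $D_k(g_0\cdot U)=(t-F(0))\xi$. After a Fourier transform in $\tau$, these relations become
\begin{equation}
i\,\partial_\nu\tilde\xi^0=F^0(\nu^2)\,\tilde\xi^0 .
\end{equation}
(A Mellin transform is also used for three 2D bosons at zero energy in Ref.~\cite{lyt}.) This equation is of first order. Hence $U^0$ is {\it the same for all sequences}, up to a real factor. Furthermore, $|\tilde\xi^0|$ is a non-zero constant. Since $zF^{0\prime}(z)\to1$,
\begin{equation}
\int|U^{0\prime}|^2d\tau=\frac1{2\pi}\int\nu^2F^{0\prime}(\nu^2)|\tilde\xi^0|^2d\nu=\infty . \label{inf}
\end{equation}

The decay of $u^0$ and (\ref{src}) show that the limits of $\tilde r$, $V$ and $V'$ have norms $O(e^{-|\tau|/4})$ on unit intervals. The amplitude of $u^0$ is therefore $Z_\infty+O(e^{-\tau/2})$ for $\tau\to\infty$, with some constant $Z_\infty$. Suppose that $Z_\infty=0$. Then $u^{0\prime}=O(e^{-\tau/4})$ at $+\infty$, and $u^{0\prime}$ also decays exponentially at $-\infty$ by (\ref{P}). So $U^{0\prime}$ would be square integrable, contradicting (\ref{inf}). Hence $Z_\infty\ne0$, and its argument modulo $\pi$ depends only on $\ell$.

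\paragraph{Matching.}
We take the limit along the sequence in (\ref{Z}), and then let $T,T'\to\infty$. With (\ref{out}) and $\sigma_-+\sigma_+=\pi A$, this gives $Z_\infty=\Gamma_0\lim e^{i\pi(1/4-A)}$. Since $\Gamma_0$ is real and $Z_\infty\neq0$, (\ref{phase}) follows.

\subsection{Number of bound states}
The deep levels now fix both the phase and the integer in (\ref{phase}). Consider the continuous function $A_n(\omega)=S(k_{n\ell})/(\pi\omega)$ on $0<\omega<\omega_{n\ell}$. By (\ref{deep}) and (\ref{Sk}),
\begin{equation}
\lim_{\omega\to0}A_n(\omega)=e^{H_n-\gamma}=n+\tfrac12+O(1/n). \label{cal}
\end{equation}
Since $A\le C/h$, (\ref{phase}) says that every bound state with sufficiently large $A$ has $A$ within any prescribed $\epsilon<1/4$ of $\vartheta_\ell+\mathbb Z$. Equation (\ref{cal}) forces $\vartheta_\ell=\frac12$. For large $n$, the function $A_n$ starts in the window around $n+\frac12$, and by continuity it cannot leave it. Therefore
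\begin{equation}
\sup_{0<\omega<\omega_{n\ell}}\big|A_n(\omega)-n-\tfrac12\big|\to0\qquad(n\to\infty).
\end{equation}
Together with (\ref{cal}) for the finitely many remaining $n$, this proves (\ref{rule}).

The bound $A_n\le S(1)/(\pi\omega)$ shows that $\omega_{n\ell}\to0$. Letting $\omega\to\omega_{n\ell}$, we find that level $n$ appears at the mass ratio $m_{n\ell}$ given by
\begin{equation}
\frac{S(1)}{\pi\omega_{n\ell}}=\frac{c_*}{\sqrt{m_{n\ell}}}+o(1)=n+\frac12+o(1). \label{crit}
\end{equation}
Counting the $n\ge\ell$ with $m<m_{n\ell}$ proves (\ref{count}). The substitution $s=xe^{-K_0(x)}$ gives
\begin{equation}
c_*=\frac1{\pi\sqrt2}\int_0^\infty\sqrt{1-e^{-2K_0(x)}}\,\big[1+xK_1(x)\big]dx .
\end{equation}
Simpson's rule with tabulated Bessel functions gives about $3.42$ for the integral, so $c_*\approx0.77$. This value is not used in any proof.

To sum over partial waves, put $W_j=\rho^2(\kappa^2-1)-j^2$ and $I(j)=\pi^{-1}\int\sqrt{(W_j)_+}\,dt$. The function $s^2(\kappa^2-1)$ is analytic, bounded, and monotone near both ends. For $j\ge1$, the set where $W_j>0$ therefore consists of a bounded number of intervals of monotonicity, of total length $O(|\ln\omega|)$. It is empty for $j>C/\omega$.

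On this set, define the Pr\"ufer angle of $y''+W_jy=0$ by $\tan\phi=\varpi y/y'$, with $\varpi^2=\max(W_j,1)$. It obeys $|\phi'-\sqrt{W_j}|\le1+|\varpi'|/(2\varpi)$. With either Dirichlet or Neumann conditions, the set thus supports $I(j)+O(|\ln\omega|)$ negative eigenvalues.

For $\ell$ above an absolute constant, (\ref{unif}) shows that the upper potential in (\ref{brack}) is at most $(W_{\ell-1})_+$. The lower potential is at least $W_{\ell+1}$ wherever $W_{\ell+1}>0$. Dirichlet-Neumann bracketing then gives
\[
I(\ell+1)-C|\ln\omega|\le N_\ell\le I(\ell-1)+C|\ln\omega| ,
\]
and $N_\ell=0$ for $\ell>C/\omega$. The remaining low partial waves contribute $O(1/\omega)$, by (\ref{count}). Since $I$ decreases with $|j|$ and $I(0)=O(1/\omega)$, the sum over angular momenta of both signs and one parity is
\[
N_{\rm tot}=\frac12\int_{-\infty}^\infty I(j)\,dj+O\Big(\frac{|\ln\omega|}\omega\Big)=\frac1{4\omega^2}\int_0^\infty(\kappa^2-1)\,s\,ds+O\Big(\frac{|\ln\omega|}\omega\Big).
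\]
An integration by parts turns the last integral into $\int_0^\infty x^2K_1(x)\,dx=2$. This proves (\ref{total}) for both bosons and fermions.

\subsection{Experimentally relevant systems}
The results above are asymptotic. Their accuracy at moderate mass ratios can be judged from published solutions of (\ref{stm}). If the $o(1)$ term is dropped, (\ref{count}) gives three $s$-wave states for $^{87}$Rb-$^{87}$Rb-$^6$Li and four for $^{133}$Cs-$^{133}$Cs-$^6$Li, as found in Ref.~\cite{bellotti}.

According to Ref.~\cite{pp}, the $s$-wave levels $n=3,5,9$ appear at $1/m=18.27$, $48.33$ and $149.4$. At these points the left-hand side of (\ref{crit}) is $3.4$, $5.4$ and $9.4$. The corresponding $p$-wave thresholds, $20.85$, $51.76$ and $153.8$, give $3.6$, $5.6$ and $9.6$. Counting both signs of the angular momentum, the tables of Ref.~\cite{pp} contain 51 bosonic and 50 fermionic states at $1/m=200$. The leading term of (\ref{total}) is 50.

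Table~\ref{tab} compares energies. The ground state discrepancy seen in Ref.~\cite{sandoval} does not disappear as $m\to0$, since the ratio of (\ref{coul}) to the exact energy tends to $4e^{-2\gamma}\approx1.26$. The near degeneracy of different partial waves noted in Ref.~\cite{pp} survives, because the two divergent terms of (\ref{deep}) do not depend on $\ell$.

\begin{table}[h]
\caption{The ratio $E_3/E_2$ for the lowest $s$-wave states at $m=0.01$.}\label{tab}
\centering
\begin{tabular}{cccc}
\hline
$n$ & Hydrogen-like \cite{sandoval} & Equation (\ref{deep}) & Numerical \cite{sandoval}\\
\hline
0 & 63.04 & 52.96 & 53.07\\
1 & 7.00 & 7.63 & 7.72\\
2 & 2.52 & 3.06 & 3.21\\
\hline
\end{tabular}
\end{table}

\section{Summary and conclusion}\label{sec5}
We have derived the small-$m$ spectrum of the planar heavy-heavy-light system from the full zero-range equation. In each partial wave, the BO action divided by $\pi$ is quantized at $e^{H_n-\gamma}$, with an error that vanishes uniformly over the spectrum.

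For high levels these values approach $n+\frac12$. The square-root law of Ref.~\cite{bellotti} therefore holds for the exact problem, with coefficient $c_*$, and the critical mass ratios are located to within a vanishing fraction of their spacing. The total number of states grows as $1/(4m)$. For low levels the adiabatic approximation fails however small $m$ is. These levels are governed by the solvable operator $\ln\rho+\ln(1+p^2)$, which has the degeneracy of the 2D hydrogen atom but different energies.

We have not obtained a rate of convergence in (\ref{rule}), so the counts quoted for particular mixtures are comparisons and not proofs. Such a rate, and the effect of a direct heavy-heavy interaction on the short-distance phase, are left open.

\end{document}
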